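# Duality and the matrix Bochner–Krall problem on the nonnegative integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eijsvoogel, Morey and Román introduced dual families for matrix orthogonal polynomials on $\mathbb N_0$. They proved a correspondence with difference operators, dual orthogonality and a formula for the dual norms, under rationality, Vandermonde, boundary, decay and density hypotheses. We remove all of these hypotheses. We also classify, up to unimodular congruence and for all sizes and orders, the weights on $\mathbb N_0$ whose orthogonal polynomials are eigenfunctions of a difference operator with finite-dimensional eigenspaces. They are the direct sums of Charlier weights and certain explicit polynomial multiples of Meixner weights. Every weight with a dual family is of this form. In size one we obtain all discrete Krall weights with support $\mathbb N_0$.

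## 1. Introduction

### 1.1 Setting

A *weight* is a sequence of positive definite $N\times N$ matrices $W(x)$, $x\in\mathbb N_0$, with finite moments of all orders. We put $W(x)=0$ for negative integers $x$. Let $\mathcal P=\mathbb C^N[x]$ be the space of row-vector polynomials, and let
$$\langle f,g\rangle=\sum_{x\ge0}f(x)W(x)g(x)^*.$$
Let $P_n$ be the monic matrix orthogonal polynomials and $\mathcal H_n=\langle P_n,P_n\rangle$. Two weights are *congruent* if $W'(x)=T(x)W(x)T(x)^*$ for a *unimodular* $T$, that is, a matrix polynomial with nonzero constant determinant.

Operators act on the right. A *difference operator* is a finite sum $D=\sum_j\eta^jF_j$, with matrix polynomials $F_j$, acting by
$$(pD)(x)=\sum_jp(x+j)F_j(x).$$
Let $\mathcal D(W)$ be the algebra of difference operators such that $P_nD=\Lambda_nP_n$ for all $n$, with constant matrices $\Lambda_n$.

We say that $D$ has *finite multiplicity* if all its eigenspaces in $\mathcal P$ are finite-dimensional. This is automatic in two cases:

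- the highest shift is $\eta^m$ with $m\ge1$, and $\det F_m\not\equiv0$;
- $N=1$ and $D$ is not a constant.

Indeed, in both cases the top coefficient of $D-\lambda$ is invertible for large $x$. A polynomial in the kernel is then determined by its values at a fixed finite set of integers.

A *dual family* consists of matrices $\rho(n)$, invertible matrices $\Upsilon(x)$ with $\Upsilon(0)=I$, and monic matrix polynomials $Q_x(t)=\sum_{i\le x}t^iA_{x,i}$ of degree $x$. The $Q_x$ must satisfy a recurrence $tQ_x=Q_{x+1}+Q_xY_x+Q_{x-1}Z_x$, with $Q_{-1}=0$, and
$$P_n(x)=P_n(0)\,Q_x(\rho(n))\,\Upsilon(x)\qquad(n,x\in\mathbb N_0).\tag{1}$$
This is the normalized definition of [EMR] with its rationality and Vandermonde requirements dropped. The dual weight is $U(n)=P_n(0)^*\mathcal H_n^{-1}P_n(0)$.

### 1.2 Previous results

Eijsvoogel, Morey and Román [EMR] proved the following (numbering of the arXiv version).

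- **Theorem 3.9.** Their dual families correspond to the operators $\eta F_1+F_0+\eta^{-1}F_{-1}\in\mathcal D(W)$ satisfying three conditions: $F_1$ is invertible on $\mathbb N_0$; a boundary condition holds at $0$; and $\rho$ is rational and satisfies a block Vandermonde condition.
- **Theorem 3.14.** The dual polynomials are orthogonal, assuming two decay hypotheses involving $\mathcal H_n^{-1}$.
- **Theorem 3.16.** The dual square norms are $(\Upsilon W\Upsilon^*)^{-1}$, assuming also that the polynomials are dense.

They establish orthogonality and the norm formula for one Charlier-type family by explicit computation.

For $N=1$, the second-order problem was solved by Lancaster [La] and the duality problem by Leonard [Le]. Askey asked in 1991 for higher-order scalar examples. These *discrete Krall* weights were constructed by Durán and by Durán and de la Iglesia; see [DI]. Durán [Du] conjectured that the Krall–Charlier and Krall–Meixner measures have no continuous parameters besides the classical ones. For $N>1$ there are families of second-order examples [ADR, EMR, BP]. I know of no classification for difference operators when $N>1$, or in arbitrary order when $N=1$.

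More is known for differential operators. Casper and Yakimov [CY] solved the second-order matrix problem under fullness and positivity hypotheses. Castillo and Shapiro [CS] recently solved the scalar problem in arbitrary order.

### 1.3 New results

A *Charlier weight* is a scalar weight $a^x/x!$ with $a>0$. A *Krall–Meixner block* is a weight, of any size, of the form
$$R(x)\frac{(\beta)_xc^x}{x!},\qquad \beta>0,\quad0<c<1,$$
where $R$ is a matrix polynomial such that $(x+\beta)_kR(x)^{-1}$ is a polynomial for some $k\ge0$.

**Theorem A (classification).** *For a weight $W$ the following are equivalent.*

1. *$W$ is congruent to a weight $W'$ such that $\mathcal D(W')$ contains an operator of finite multiplicity.*
2. *$W$ is congruent to a direct sum of Charlier weights and Krall–Meixner blocks.*

Let $\mathcal F(W)$ be the algebra of difference operators $A$ that have an adjoint $A^\dagger:\mathcal P\to\mathcal P$. This is the right Fourier algebra of [EMR]; see Section 2.

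**Theorem B (completeness).** *Suppose $\mathcal D(W)$ contains an operator of finite multiplicity. Then $\mathcal P$ is dense in $L^2((1+x)^kW)$ for every $k\ge0$. Moreover, each term $\eta^jF$ of each element of $\mathcal F(W)$ has an adjoint $\eta^{-j}G$, and*
$$F(x)W(x)=W(x+j)G(x+j)^*\qquad(x\in\mathbb Z).\tag{2}$$

Thus the weak Pearson equations, which are sufficient conditions in [EMR], are also necessary. In particular $F(x)=0$ for $0\le x<-j$. So the subalgebra $\hat{\mathcal F}_R(P)$ to which [EMR, Theorem 3.22] is restricted is the whole Fourier algebra.

**Theorem C (unconditional duality).** *Let $W$ be any weight. Then every $P_n(0)$ is invertible. The formulas*
$$\rho(n)=P_n(0)^{-1}\Lambda_nP_n(0),\qquad\Upsilon(x)=F_1(0)^{-1}\cdots F_1(x-1)^{-1}\tag{3}$$
*give a bijection between dual families and operators $\eta F_1+F_0+\eta^{-1}F_{-1}\in\mathcal D(W)$ with $F_1$ invertible on $\mathbb N_0$. For every dual family:*

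1. *$F_{-1}(0)=0$, and $(\rho(\nu+i)^l)_{0\le i,l\le m}$ is invertible for all $\nu,m\ge0$.*
2. *With absolute convergence,*
$$\sum_{n\ge0}Q_x(\rho(n))^*U(n)Q_y(\rho(n))=\delta_{xy}\big(\Upsilon(x)W(x)\Upsilon(x)^*\big)^{-1}.$$
3. *The columns of the sequences $n\mapsto Q_x(\rho(n))$ span a dense subspace of $L^2(U)$.*
4. *$W$ is congruent to a direct sum of Charlier weights and Krall–Meixner blocks.*

For $N=1$ a congruence is multiplication by a positive constant, so Theorem A gives an exact list.

**Corollary D.** *The orthogonal polynomials of a positive scalar weight on $\mathbb N_0$ are eigenfunctions of a nonconstant difference operator if and only if the weight is a constant multiple of*
$$\frac{a^x}{x!}\qquad\text{or}\qquad\frac{(\beta)_xc^x}{x!}\prod_{f\in\mathsf F}(x+\beta+f),$$
*where $a,\beta>0$, $0<c<1$, and $\mathsf F\subset\mathbb N_0$ is finite.*

Sufficiency in Corollary D is due to [DI]. Necessity is new, and it confirms Durán's conjecture for positive weights with support $\mathbb N_0$.

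Theorem A is a classification up to congruence. I do not determine which representatives of a class admit an operator of a prescribed order. Positive definiteness at every point of $\mathbb N_0$ is assumed throughout, as in [EMR].

## 2. Operators with adjoints

Let $X$ be multiplication by $x$. A linear map $A$ on $\mathcal P$ satisfies $XA-AX=jA$ if and only if $A=\eta^jF$ for a matrix polynomial $F$. Indeed, the relation gives $(x^nu)A=(x+j)^n(uA)$ for $u\in\mathbb C^N$. We call such an $A$ *homogeneous of degree $j$*.

By Lagrange interpolation, each homogeneous component of a difference operator $D$ is obtained by applying a polynomial in $D\mapsto XD-DX$ to $D$. (Commutators with $X$ are used for a similar purpose in [CY].) This has two consequences.

First, suppose a linear map on $\mathcal P$ is given by a finite sum $p\mapsto\sum_jp(x+j)f_j(x)$ for $x$ in some infinite set, with arbitrary matrix functions $f_j$. Applying its components to constants shows that the $f_j$ agree with polynomials on that set. So the map is a difference operator.

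Second, $\mathcal F(W)$ contains the homogeneous components of its elements, because $X^\dagger=X$. Taking adjoints in $XA-AX=jA$ shows that $A^\dagger$ is homogeneous of degree $-j$. Hence $\mathcal F(W)$ is closed under $\dagger$.

It follows that elements of $\mathcal F(W)$ have band matrices in the basis $(P_n)$. Conversely, a band matrix has an adjoint on $\mathcal P$. So $\mathcal F(W)$ is the Fourier algebra of [EMR]. Its block diagonal elements form $\mathcal D(W)$, which is therefore also closed under $\dagger$.

For $D\in\mathcal D(W)$, the matrix $\Lambda_n$ is the coefficient of $x^n$ in $\sum_j(x+j)^nF_j(x)$, so it is a polynomial in $n$. Thus $D$ has finite multiplicity if and only if the polynomial $n\mapsto\det(\Lambda_n-\lambda)$ is nonzero for every $\lambda$.

**Lemma 2.1.** *If $\mathcal D(W)$ contains an operator $D$ of finite multiplicity, then it contains a symmetric one.*

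*Proof.* Write $D=H_1+iH_2$ with $H_1,H_2\in\mathcal D(W)$ symmetric. Consider the algebraic set
$$\{(t,\lambda)\in\mathbb C^2:\ \det(\Lambda_n(H_1)+t\Lambda_n(H_2)-\lambda)=0\text{ for all }n\}.$$
On it $|\lambda|\le C(1+|t|)$, by the equation for $n=0$. Its projection to the $t$-line is therefore closed as well as constructible, so it is finite or all of $\mathbb C$. It omits $t=i$. Take $H_1+tH_2$ with $t$ real and outside this finite set. ∎

Call $H\in\mathcal F(W)$ *admissible* if $H=H^\dagger$ and $\mathcal P$ is the direct sum of finite-dimensional eigenspaces $V_\lambda$ of $H$. The operator given by Lemma 2.1 is admissible. The $V_\lambda$ are mutually orthogonal, which gives the following fact.

**(E)** An element of the $L^2(W)$-closure of $\mathcal P$ that is orthogonal to all but finitely many $V_\lambda$ is a polynomial.

Let $\mathcal L=\mathcal L(W)$ be the Fréchet space of sequences $f:\mathbb N_0\to\mathbb C^N$ for which all the norms $\|f\|_k=\|(1+x)^kf\|$ are finite. Finitely supported sequences are dense in $\mathcal L$. Write $\delta_yu$ for the sequence with value $u$ at $y$ and $0$ elsewhere. Let $\mathcal S$ be the closure of $\mathcal P$ in $\mathcal L$.

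**Lemma 2.2.** *Every $A\in\mathcal F(W)$ extends continuously to $\mathcal S$.*

*Proof.* We may take $A$ homogeneous of degree $j$. Then $M=AA^\dagger$ is symmetric and is multiplication by a matrix polynomial. By Cayley–Hamilton, $M^N=\sum_{i<N}c_i(x)M^i$ with scalar polynomials $c_i$. Choose $Y=(1+x)^e$ and $K$ such that $|c_i|\le KY^{N-i}$ on $\mathbb N_0$.

For $p\in\mathcal P$ put $\alpha_i=\|pM^iY^{N-i}\|$. Since $M$ and $Y$ are symmetric and commute, Cauchy–Schwarz and the choice of $Y$ give
$$\alpha_i^2\le\alpha_{i-1}\alpha_{i+1}\quad(0<i<N),\qquad\alpha_N\le K\sum_{i<N}\alpha_i.$$
Suppose $\alpha_1>0$ and put $t=\alpha_1/\alpha_0$. Then all $\alpha_i$ are positive and $\alpha_i\le\alpha_Nt^{i-N}$. Hence $1\le K\sum_{l=1}^Nt^{-l}$, so $t\le K+1$. In all cases
$$\|pM\|\le\alpha_1\le(K+1)\|p\|_{eN}.$$
The lemma follows from $\|pA\|^2=\langle pM,p\rangle$ and $(1+x)^k(pA)=((1+x-j)^kp)A$. ∎

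Algebraic identities and adjoint relations extend to $\mathcal S$ by continuity. In particular, let $A$ have degree $j$ and let $f\in\mathcal S$ be supported at $y$. Then $(fA)X=(y-j)fA$. So $fA$ is supported at $y-j$, and it is zero if $y-j<0$.

**Lemma 2.3.** *Let $\mathcal A\subset\mathcal F(W)$ be a $\dagger$-closed algebra containing $X$. For $y\in\mathbb N_0$ let $E_y\subset\mathcal S$ be a space of sequences supported at $y$, and suppose $\bigoplus_yE_y$ is $\mathcal A$-invariant. Let $\Pi_y$ be the orthogonal projection onto $E_y$. Then $\Pi=\sum_y\Pi_y$ is a continuous operator on $\mathcal S$ that commutes with $\mathcal A$.*

*Proof.* The projections act pointwise and are contractions. So $\sum_yf\Pi_y$ converges in $\mathcal L$, and $\|f\Pi\|_k\le\|f\|_k$.

Put $E_y=0$ for $y<0$. Let $A\in\mathcal A$ have degree $j$. For $e\in E_{y-j}$ we have $eA^\dagger\in E_y$, so
$$\langle f\Pi_yA,e\rangle=\langle f,eA^\dagger\rangle=\langle fA,e\rangle.$$
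Thus $f\Pi_yA=fA\Pi_{y-j}$. Sum over $y\in\mathbb Z$. ∎

**Lemma 2.4.** *Suppose $\mathcal S=\mathcal L$. Let $A=\eta^jF\in\mathcal F(W)$ and $A^\dagger=\eta^{-j}G$. Then (2) holds. Moreover $(fA)(x)=f(x+j)F(x)$ for all $f\in\mathcal L$ and $x\ge0$, where $f$ is extended by zero.*

*Proof.* Evaluation at a point of $\mathbb N_0$ is continuous on $\mathcal L$. This gives the formula for $fA$ when $x+j\ge0$.

If $x\ge0>x+j$, the continuous map $f\mapsto(fA)(x)$ vanishes on every $\delta_yu$, so it vanishes on $\mathcal L$. Applying it to constants gives $F(x)=0$. Similarly $G(x+j)=0$ when $x+j\ge0>x$. This proves (2) when $x$ or $x+j$ is negative.

In the remaining case, (2) is the identity $\langle(\delta_{x+j}u)A,\delta_xv\rangle=\langle\delta_{x+j}u,(\delta_xv)A^\dagger\rangle$. ∎

## 3. Proof of Theorem B

If density fails, we will split off a submodule of $\mathcal P$ on which all complex point evaluations are bounded. The eigenoperator will then force the moments to grow too fast.

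The first lemma adapts M. Riesz's classical minimal-type argument for indeterminate moment problems; see [Ko].

**Lemma 3.1.** *Let $W$ be a weight such that $\mathcal S$ contains no $\delta_0u$ with $u\ne0$. Then for each $z\in\mathbb C$ there is a constant $C_z$ with $|p(z)|\le C_z\|p\|$ for all $p\in\mathcal P$.*

*Proof.* By Hahn–Banach there is a linear map $h:\mathcal L\to\mathbb C^N$ with $h|_{\mathcal S}=0$, $h(\delta_0u)=u$, and $|h(f)|\le C\|f\|_k$ for some $k$. For $z\notin\mathbb N_0$ define the matrix $K(z)$ by $uK(z)=h(u/(z-x))$.

The function $K$ is holomorphic and is bounded on $|\operatorname{Im}z|\ge\frac12$. Also $zK(z)\to I$ as $z\to0$. Hence $\det K$ does not vanish identically on either half-plane. Since $h$ kills polynomials,
$$p(z)K(z)=h\big(p(x)/(z-x)\big).$$
The logarithmic integral of a nonzero bounded holomorphic function on a half-plane converges. So there is a function $m\ge0$ with $\int m(t)(1+t^2)^{-1}dt<\infty$ such that
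$$|p(t\pm i)|\le e^{m(t)}\|p\|_k\qquad\text{for almost all real }t.$$

Let $g$ be a component of $p$, where $\|p\|_k\le1$. For a polynomial $g$, the function $\log|g|$ is bounded on either side of a line by its Poisson integral over that line. Using the more distant of the lines $\operatorname{Im}z=\pm1$, we get
$$\log|g(\xi+iy)|\le\frac1\pi\int\frac{(1+|y|)\,m(t)\,dt}{(t-\xi)^2+(1+|y|)^2}.$$
When $|\xi|=|y|$, the denominator is at least $\frac13(t^2+(1+|y|)^2)$. By dominated convergence, $|g|\le C_\varepsilon e^{\varepsilon|y|}$ on these two diagonals, with $C_\varepsilon$ independent of $p$. Apply the maximum principle to $g(z)e^{-\varepsilon z}$ in $|\arg z|\le\pi/4$, and likewise in the other three sectors. This gives
$$|p(z)|\le C_\varepsilon e^{\varepsilon|z|}\|p\|_k\qquad(z\in\mathbb C,\ \varepsilon>0).\tag{4}$$

It remains to replace $\|p\|_k$ by $\|p\|$. Write $p=(1+x)^kq+r$ with $\deg r<k$. We claim that $\|r\|\le C\|p\|$.

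Otherwise there are $p_n=(1+x)^kq_n+r_n$ with $\|p_n\|\to0$ and $r_n\to r\ne0$. The norms $\|q_n\|_k$ are bounded. By (4), a subsequence of $q_n$ converges locally uniformly to an entire function $f$ of exponential type zero. The function $(1+z)^kf+r$ vanishes on $\mathbb N_0$, so it vanishes identically by Jensen's formula. Then $(1+z)^k$ divides $r$, a contradiction.

The claim gives $\|q\|_k\le C\|p\|$. Applying (4) to $q$ finishes the proof. ∎

For the rest of this section, $H\in\mathcal D(W)$ is symmetric of finite multiplicity, with eigenvalue matrices $\Lambda_n$.

**Lemma 3.2.** *For each $q\in\mathcal P$ there is a constant $C$ such that $\|x^nq\|\le e^{Cn\log n}$ for $n\ge2$.*

*Proof.* Let $x^{\underline n}$ be the falling factorial. Choose $\ell\ge0$ so that all shifts in $H$ are at least $-\ell$. Use the identities
$$(x+1)^{\underline n}=x^{\underline n}+nx^{\underline{n-1}},\qquad x\cdot x^{\underline n}=x^{\underline{n+1}}+nx^{\underline n}.$$
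Since $H$ does not raise degrees, they give, for large $n$,
$$\big((x+\ell)^{\underline n}I\big)(H-\lambda)=(\Lambda_n-\lambda)x^{\underline n}+\sum_{i=1}^dM_i(n)x^{\underline{n-i}},$$
with $d$ fixed and each $M_i$ polynomial in $n$.

The constant vectors have a basis of eigenvectors of $H$. Let $v$ be one of them, with eigenvalue $\lambda$, and put $\mu_n=\sum_xx^{\underline n}W(x)v^*$. Pairing the last identity with $v$ gives
$$(\Lambda_n-\lambda)\mu_n+\sum_{i=1}^dM_i(n)\mu_{n-i}=0.$$
As $\det(\Lambda_n-\lambda)$ is a nonzero polynomial, there is $\sigma>0$ with $|\mu_n|\le n^\sigma\max_{i<n}|\mu_i|$ for large $n$. Hence $\sum_xx^{\underline n}\operatorname{tr}W(x)\le C(n!)^\sigma$ for suitable $C$ and $\sigma$.

Finally, $x^n$ is a nonnegative combination of the $x^{\underline i}$, $i\le n$, whose coefficients sum to at most $n!$. The lemma follows. ∎

**Lemma 3.3.** *Let $\mathcal Q\subset\mathcal P$ be a subspace invariant under $X$ and $H$. If every complex point evaluation is bounded on $(\mathcal Q,\|\cdot\|)$, then $\mathcal Q=0$.*

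*Proof.* Suppose $\mathcal Q\ne0$. Let $\mathcal Q_n$ consist of its elements of degree at most $n$, and put $\mathcal E_n=\mathcal Q_n\ominus\mathcal Q_{n-1}$. These spaces are $H$-invariant.

Taking the coefficient of $x^n$ identifies $\mathcal E_n$ with a subspace $L_n\subset\mathbb C^N$, and identifies $H|_{\mathcal E_n}$ with $\Lambda_n|_{L_n}$. Since $L_n\subset L_{n+1}$, we have $L_n=L$ for $n\ge n_0$, where $r=\dim L\ge1$.

The coefficients of the characteristic polynomial of $\Lambda_n|_L$ are polynomials in $n$. They are not all constant, because $H$ has finite multiplicity. So for large $n$ there is a unit eigenvector $e_n\in\mathcal E_n$ whose eigenvalue satisfies $|\lambda_n|\ge\varepsilon n^{1/r}$, with $\varepsilon>0$ fixed.

Fix $z$ and $m$. The vector $\lambda_n^me_n(z)=(e_nH^m)(z)$ is a fixed finite combination of values $e_n(z+j)$, so it is bounded in $n$. Therefore $e_n(z)$ decays faster than every power of $n$.

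Let the rows of $\Phi_n$ be an orthonormal basis of $\mathcal E_n$, chosen to include $e_n$ for large $n$. Then
$$x\Phi_n=a_n\Phi_{n+1}+b_n\Phi_n+a_{n-1}^*\Phi_{n-1},\qquad b_n=b_n^*,$$
and $a_n$ is $r\times r$ for $n\ge n_0$. Multiply on the left by $\Phi_n(z)^*$, take imaginary parts and sum. This gives the Christoffel–Darboux identity
$$\operatorname{Im}\big(\Phi_n(z)^*a_n\Phi_{n+1}(z)\big)=(\operatorname{Im}z)\sum_{i\le n}\Phi_i(z)^*\Phi_i(z).$$

The leading coefficient of $\Phi_{n_0}$ has rank $r$. So we can choose $z$ with $\operatorname{Im}z\ge1$ and an $N\times r$ matrix $S$ with $\Phi_{n_0}(z)S=I$. Put $\Psi_n=\Phi_n(z)S$. For $n\ge n_0$ we get $\operatorname{Im}(\Psi_n^*a_n\Psi_{n+1})\ge I$, and hence
$$|\det\Psi_n|\,|\det a_n|\,|\det\Psi_{n+1}|\ge1.$$
The rows of $\Psi_n$ are bounded, and one of them decays faster than every power of $n$. Thus $\log|\det a_n|/\log n\to\infty$.

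On the other hand, $a_{n_0}\cdots a_{n-1}=\langle x^{n-n_0}\Phi_{n_0},\Phi_n\rangle$. Lemma 3.2 then gives
$$\sum_{i=n_0}^{n-1}\log|\det a_i|\le Cn\log n,$$
a contradiction. ∎

*Proof of Theorem B.* Take $H$ from Lemma 2.1. Apply Lemma 2.3 with $\mathcal A=\mathcal F(W)$ and with $E_y$ the space of all elements of $\mathcal S$ supported at $y$.

If $p\in V_\lambda$, then $p\Pi\in\mathcal S$ satisfies $(p\Pi)H=\lambda\,p\Pi$. By (E), $p\Pi$ is a polynomial. Therefore
$$\mathcal P=\mathcal P\Pi\oplus\mathcal Q,\qquad\mathcal Q=\mathcal P(1-\Pi),$$
and both summands are invariant under $X$ and $H$.

Suppose $\mathcal Q\ne0$, and let the rows of $B$ be a $\mathbb C[x]$-basis of $\mathcal Q$. Since $\mathcal Q$ is a direct summand, $B(x)$ has full row rank at every $x$. So $BWB^*$ is a weight, and $f\mapsto fB$ embeds $\mathcal L(BWB^*)$ in $\mathcal L(W)$, preserving all the norms.

The operator $\Pi$ kills the closure of $\mathcal Q$ and fixes $E_0$. So that closure contains no nonzero sequence supported at $0$. Lemma 3.1, applied to $BWB^*$, shows that all point evaluations are bounded on $\mathcal Q$. This contradicts Lemma 3.3.

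Thus $\Pi$ fixes every polynomial. For constant $u$ this gives $\delta_yu=u\Pi_y\in\mathcal S$. Hence $\mathcal S=\mathcal L$, which implies the density statement. Lemma 2.4 gives (2). ∎

## 4. Theorem A: (1) implies (2)

Replace $W$ by $W'$. By Section 3, $\mathcal S=\mathcal L$ and there is an admissible $H$. We use only these two facts.

Let $\mathcal A$ be the unital algebra generated by $X$ and $H$. It is closed under $\dagger$ and under taking homogeneous components. For a meromorphic matrix function $G$, write $G^\sharp(z)=G(\bar z)^*$.

### Step 1. Reduction to a simple module

Let $\mathcal Q\subset\mathcal P$ be a proper nonzero $\mathcal A$-submodule. Then $\mathcal Q=\bigoplus_\lambda(\mathcal Q\cap V_\lambda)$, so $\mathcal P=\mathcal Q\oplus\mathcal Q^\perp$. The projection onto $\mathcal Q$ is symmetric and commutes with $X$. Applying (2) to it gives
$$p(x)W(x)q(x)^*=0\qquad(p\in\mathcal Q,\ q\in\mathcal Q^\perp,\ x\in\mathbb N_0).$$

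Choose $\mathbb C[x]$-bases of the two summands. Together they form the rows of a unimodular $T$ with
$$TWT^*=W_1\oplus W_2,\qquad THT^{-1}=H_1\oplus H_2.$$
Each $H_i$ is admissible for $W_i$, and the polynomials are dense in $\mathcal L(W_i)$. By induction on $N$ we may assume that **$\mathcal P$ is a simple $\mathcal A$-module**.

Call a sesquilinear form $\omega$ on $\mathcal P$ *invariant* if $\omega(pA,q)=\omega(p,qA^\dagger)$ for all $A\in\mathcal A$. We need the following version of Schur's lemma.

**(S)** Every invariant form equals $\kappa\langle\cdot,\cdot\rangle$ for some $\kappa\in\mathbb C$.

To prove it, note that distinct $V_\lambda$ are $\omega$-orthogonal. So $\omega(p,q)=\langle pK,q\rangle$ for a linear map $K$ preserving each $V_\lambda$. This map commutes with $\mathcal A$. It has an eigenvalue $\kappa$, because the $V_\lambda$ are finite-dimensional. Simplicity gives $K=\kappa$.

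### Step 2. The weight is hypergeometric

Let $\mathcal A_0$ be the degree-zero part of $\mathcal A$; it consists of matrix polynomials. Let $E\ne0$ be a subspace of $\mathbb C^N$ invariant under $C(0)$ for all $C\in\mathcal A_0$.

The $\mathcal A$-module generated by $\delta_0E$ has the form $\bigoplus_yE_y$, with $E_y$ supported at $y$ and $E_0=\delta_0E$. Let $\Pi$ be the projection of Lemma 2.3. The form $\langle p\Pi,q\rangle$ is invariant. By (S) and density, $\Pi$ is a scalar, so $\Pi=1$. This has two consequences:

- $E=\mathbb C^N$. By Burnside's theorem, $\{C(0):C\in\mathcal A_0\}=M_N(\mathbb C)$.
- $E_1\ne0$. So $\mathcal A$ contains a nonzero element of degree $-1$, and hence also a nonzero $\eta F$.

By the first, $\mathcal A_0$ spans $M_N(\mathbb C(x))$ over $\mathbb C(x)$. By (2), $W(x)^{-1}C(x)W(x)$ is a polynomial in $x$ for every $C\in\mathcal A_0$. So for each matrix unit $e_{1l}$, the function $W^{-1}e_{1l}W$ is rational for large $x$. Its $(1,m)$ entry is $(W^{-1})_{11}W_{lm}$.

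Therefore $W=Rw$ for large $x$, where $R$ is rational and $w=1/(W^{-1})_{11}>0$. Equation (2) for the nonzero element $\eta F$ now shows that $w(x+1)/w(x)$ is rational for large $x$. It follows that $W$ agrees at all large integers with a meromorphic function
$$\mathcal W(z)=R(z)\,c^z\,\frac{\prod_{i=1}^s\Gamma(z+a_i)}{\prod_{l=1}^t\Gamma(z+b_l)},$$
where $c>0$, $R$ is rational and $\det R\not\equiv0$. Absorbing rational factors into $R$, we may assume that no difference $a_i-b_l$ is an integer.

By Stirling's formula, finiteness of the moments forces either $s<t$, or $s=t$ and $c<1$. Hence $\mathcal W$ decays exponentially as $\operatorname{Re}z\to+\infty$ in any horizontal strip.

Let $\eta^jF\in\mathcal A$ have adjoint $\eta^{-j}G$. Then
$$F(z)\mathcal W(z)=\mathcal W(z+j)G^\sharp(z+j).\tag{5}$$
Indeed, after division by the scalar factor of $\mathcal W$ this is an identity between rational functions, and it holds at all large integers by (2).

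### Step 3. The gamma factors and the poles

We construct invariant forms from residues. A related residue functional is used for scalar differential operators in [CS, §3].

Let $\gamma\in\mathbb C$. Let $\theta$ be a $1$-periodic meromorphic function such that $\Omega=\theta\mathcal W$ is holomorphic at $\gamma-n$ for all large $n\in\mathbb N$. Put
$$\omega(p,q)=\sum_{y\in\gamma+\mathbb Z}\operatorname*{Res}_{z=y}\,p(z)\Omega(z)q^\sharp(z).$$
The poles have bounded order. Their Laurent coefficients decay exponentially by Cauchy's estimates, so the sum converges. By (5) and a shift of the summation variable, $\omega$ is invariant.

By (S), $\omega=\kappa\langle\cdot,\cdot\rangle$. Consequently
$$\sum_{y\in\gamma+\mathbb Z}\operatorname*{Res}_{z=y}\,e^{\tau z}\Omega(z)=\kappa\sum_{x\ge0}e^{\tau x}W(x),$$
since both sides are holomorphic in a half-plane $\operatorname{Re}\tau<\varepsilon$ and have the same Taylor series at $0$.

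The left side is a finite sum $\sum_m\tau^me^{\gamma\tau}g_m(e^\tau)$, with Laurent series $g_m$. The right side is $2\pi i$-periodic. Replace $\tau$ by $\tau+2\pi ik$ and compare the two sides as exponential polynomials in $k\in\mathbb Z$. We obtain:

**(R)** If $\gamma\notin\mathbb Z$, then $\Omega$ has no pole in $\gamma+\mathbb Z$. If $\gamma\in\mathbb Z$, then at each $y\in\mathbb Z$ the function $\Omega$ has at most a simple pole, with residue $\kappa W(y)$.

*The gamma factors.* Take $\gamma=-b_l$ and $\theta=\cot\pi(z+b_l)$. This is allowed, because $\mathcal W$ vanishes far to the left on this coset. The function $\Omega$ has poles far to the right, so (R) forces $b_l\in\mathbb Z$. If $t\ge2$, then $\gamma=0$ and $\theta=\cot^2\pi z$ are allowed and produce double poles, contradicting (R). Hence $s\le t\le1$.

After absorbing rational factors, we have $\mathcal W=Rw$ with $R$ rational and
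$$w(z)=\frac{c^z}{\Gamma(z+1)}\qquad\text{or}\qquad w(z)=\frac{c^z\,\Gamma(z+\beta)}{\Gamma(z+1)}.\tag{6}$$
In the second case $0<c<1$, and either $\beta\notin\mathbb Z$ (when $t=1$) or $\beta=1$ (when $t=0$). Moreover $\beta$ is real. This is because the real sequence $\operatorname{tr}W(x+1)/\operatorname{tr}W(x)$ equals $c(1+(\beta+m)/x+O(x^{-2}))$ for some integer $m$.

*The poles.* Call $-\beta+\mathbb Z$ the exceptional coset when we are in the second case of (6) with $\beta\notin\mathbb Z$. We apply (R) three more times.

- On a non-exceptional coset, take $\theta=1$. There are no poles far to the right, so (R) shows that $\mathcal W$ has no poles on the coset.
- If $t=1$, take $\gamma=0$ and $\theta=\cot\pi z$. Then (R) shows that $\mathcal W$ vanishes at every negative integer.
- On the exceptional coset, take $\theta=\sin2\pi(z+\beta)$. Then (R) shows that the poles of $\mathcal W$ are simple. Lower $\beta$ by an integer, adjusting $R$, so that they all lie in $-\beta-\mathbb N_0$.

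Thus the rational function $R=\mathcal W/w$ has no poles, and so **$R$ is a polynomial**.

*Agreement at all points.* Let $\widetilde W$ equal $\mathcal W$ on $\mathbb N_0$ and $0$ on the negative integers. It satisfies (2) for all homogeneous elements of $\mathcal A$. This follows from (5) and the vanishing of $F$ and $G$ found in the proof of Lemma 2.4.

So $\sum_xp(x)(W-\widetilde W)(x)q(x)^*$ is an invariant form. It is degenerate, since $W-\widetilde W$ has finite support. By (S) it is zero. Hence $W=\mathcal W$ on all of $\mathbb N_0$. In particular $R=R^\sharp$, and $R$ is invertible on $\mathbb N_0$.

### Step 4. The zeros of $\det R$

Put $\Theta(z)=\sin(\pi z)\,\mathcal W(z)^{-1}$. By the reflection formula, in the two cases of (6),
$$\Theta(z)=-\frac{\pi c^{-z}R(z)^{-1}}{\Gamma(-z)}\qquad\text{or}\qquad\Theta(z)=-\frac{\pi c^{-z}R(z)^{-1}}{\Gamma(-z)\Gamma(z+\beta)}.\tag{7}$$
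So $\Theta$ has finitely many poles and vanishes on $\mathbb N_0$. We claim that $\Theta$ is entire.

Let $\mathcal O_y$ be the space of germs of holomorphic row vectors at $y$. Let $\mathcal P'$ be the space of rational row vectors whose germ at each $y\in\mathbb C$ lies in $\mathcal O_y+\mathcal O_y\Theta$. By partial fractions, $\mathcal P'/\mathcal P$ is finite-dimensional, and it is zero only if $\Theta$ is entire.

For $A=\eta^jF\in\mathcal A$, equation (5) gives
$$\Theta(z+j)F(z)=(-1)^jG^\sharp(z+j)\Theta(z).$$
Hence, if $p=p_0+p_1\Theta$ near $y+j$ with $p_0,p_1$ holomorphic, then near $y$
$$p(z+j)F(z)=p_0(z+j)F(z)+(-1)^jp_1(z+j)G^\sharp(z+j)\Theta(z).\tag{8}$$
So $\mathcal P'$ is an $\mathcal A$-module.

Elements of $\mathcal P'$ have no poles on $\mathbb N_0$, so restriction embeds $\mathcal P'$ in $\mathcal L$. This embedding respects the action described in Lemma 2.4. The only points to check are the integers $y\ge0$ with $y+j<0$. There (8) vanishes, because $F(y)=0$ and $\Theta(y)=0$.

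Let $p\in\mathcal P'$. Some nonzero polynomial in $H$ maps $p$ into $\mathcal P$, so $p\,\chi(H)=0$ for some nonzero polynomial $\chi$. Then $p\perp V_\lambda$ whenever $\chi(\lambda)\ne0$. By density and (E), $p\in\mathcal P$. This proves the claim.

*The Charlier case.* By (7), $R^{-1}$ has no poles outside $\mathbb N_0$. It has none on $\mathbb N_0$ either. So $R$ is unimodular, and it is therefore positive definite on all of $\mathbb R$.

We use the matrix Fejér–Riesz theorem on the line [Ya]: a complex matrix polynomial that is positive semidefinite on $\mathbb R$ equals $TT^\sharp$ for a square matrix polynomial $T$. Here $T$ must be unimodular. Thus $W$ is congruent to $N$ copies of a Charlier weight.

*The Meixner case.* By (7), the poles of $R^{-1}$ are simple and lie in $-\beta-\mathbb N_0$. So $(z+\beta)_kR^{-1}$ is a polynomial for some $k$.

It remains to arrange $\beta>0$. Suppose $\beta<0$, and put $y=\lfloor-\beta\rfloor$. Then $w(y+1)/w(y)<0$, so $R(y)$ and $R(y+1)$ are definite of opposite signs. Each ordered eigenvalue of $R$ must therefore vanish somewhere in $[y,y+1]$. The only point of this interval where $R$ can be singular is $-\beta$. Hence $R(-\beta)=0$.

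Replace $(R,\beta)$ by $(R/(z+\beta),\beta+1)$. This preserves $\mathcal W$ and the condition on $R^{-1}$. After finitely many steps $\beta>0$, and $W$ is a Krall–Meixner block. ∎

## 5. Theorem A: (2) implies (1)

A direct sum of operators of finite multiplicity has finite multiplicity. The Charlier polynomials are eigenfunctions of
$$L_a=-\eta a+(x+a)-\eta^{-1}x,$$
with eigenvalues $n$. So it suffices to treat a Krall–Meixner block $W=Rw$, where $w=(\beta)_xc^x/x!$. As in the scalar constructions of [DI], we use finite combinations of consecutive classical polynomials.

Put $R'=(x+\beta)_kR^{-1}$ and $d=\deg R$. Let $m_n$ be the monic Meixner polynomials and $h_n$ their square norms. We use three standard facts [KLS, §9.10].

**(a)** There is a difference operator $L$, symmetric for $w$, with $m_nL=nm_n$.

**(b)** The recurrence coefficients of $m_n$ are polynomials in $n$. By induction on $i$, the coefficient of $x^{n-i}$ in $m_n$ is then a polynomial in $n$ for large $n$.

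**(c)** We have $m_n(x)=(\beta)_n(\frac c{c-1})^n\,{}_2F_1(-n,-x;\beta;1-\frac1c)$. Pfaff's transformation gives
$$m_n(-\beta-f)=\frac{(\beta)_n}{(c-1)^n}\,{}_2F_1(-n,-f;\beta;1-c).$$
For fixed $f\in\mathbb N_0$, the last factor is a polynomial in $n$.

By orthogonality,
$$P_nR=\sum_{j=0}^dE_j(n)\,m_{n+j}$$
for some matrices $E_j(n)$. These matrices are the unique solution of the following linear conditions on $Y=\sum_jE_jm_{n+j}$:

- $YR'$ vanishes at $-\beta-f$ for $0\le f<k$;
- $YR'$ is monic of degree $n+k$.

Indeed, these conditions say that $YR^{-1}$ is a monic polynomial of degree $n$. It is $W$-orthogonal to all lower degrees, so it equals $P_n$.

Divide the first conditions by $(\beta)_n(c-1)^{-n}$. By (b) and (c), for large $n$ we get a linear system of fixed size whose coefficients are polynomials in $n$. By Cramer's rule, each $E_j(n)$ is rational in $n$ for large $n$.

Choose a nonzero real polynomial $g$ that clears the denominators and vanishes to high order at the finitely many exceptional $n$. Then $g(n)E_j(n)=\widetilde E_j(n)$ for all $n\ge0$, with matrix polynomials $\widetilde E_j$.

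Let $J$ be the linear map $m_n\mapsto m_{n+1}$. By the three-term recurrence, $X$ is a sum of three eigenvectors of $A\mapsto AL-LA$, with eigenvalues $1,0,-1$, and $J$ is one of them. So $J$ lies in the algebra generated by $X$ and $L$. Therefore
$$E=\sum_j\widetilde E_j(L)J^j\in\mathcal F(wI),\qquad(m_nI)E=g(n)P_nR.$$

Let $E^\dagger$ be the adjoint of $E$ for the weight $wI$. Then
$$\langle P_nE^\dagger,m_lI\rangle_{wI}=g(l)\langle P_n,P_l\rangle_W,$$
so $P_nE^\dagger=g(n)h_n^{-1}\mathcal H_nm_n$. Hence $D=E^\dagger ER^{-1}$ satisfies
$$P_nD=g(n)^2h_n^{-1}\mathcal H_nP_n.$$
The operator $D$ has rational coefficients and preserves $\mathcal P$. By Section 2 it is a difference operator, so $D\in\mathcal D(W)$.

Finally, $h_n^{-1}\mathcal H_n=E_0(n)$ is positive definite and eventually rational. So its least eigenvalue is eventually bounded below by a negative power of $n$. Multiplying $g$ by a high power of $n$ makes all eigenvalues of $\Lambda_n(D)$ tend to infinity. Then $D$ has finite multiplicity. ∎

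## 6. Proof of Theorem C

*An interpolation property.* For any weight and all $\nu,m\ge0$, the block matrix $(P_{\nu+i}(y))_{0\le i,y\le m}$ is invertible.

To see this, suppose $p=\sum_iu_iP_{\nu+i}$ vanishes at $0,\dots,m$. Then $p=x^{\underline{m+1}}q$ with $\deg q<\nu$, and
$$0=\langle p,q\rangle=\sum_{x>m}x^{\underline{m+1}}q(x)W(x)q(x)^*.$$
So $q=0$, and all $u_i=0$.

Taking $m=0$ shows that $P_n(0)$ is invertible. Whenever (1) holds, the block Vandermonde matrix $(\rho(\nu+i)^l)$ is a square factor of the matrix above, so it is invertible too.

*From an operator to a dual family.* Let $D$ be as in the theorem. It has finite multiplicity, so Theorem B gives $F_{-1}(0)=0$. Define $\rho$ and $\Upsilon$ by (3). Define $Q_x$ by the three-term recurrence with
$$Y_x=\Upsilon(x)F_0(x)\Upsilon(x)^{-1},\qquad Z_x=\Upsilon(x-1)F_{-1}(x)\Upsilon(x)^{-1}\quad(x\ge1).$$
The equation $P_nD=\Lambda_nP_n$ says that $P_n(0)^{-1}P_n(x)\Upsilon(x)^{-1}$ satisfies the same recurrence in $x$ as $Q_x(\rho(n))$. Both equal $I$ at $x=0$. This proves (1); the computation is that of [EMR].

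*From a dual family to an operator.* Define a linear map $D$ on $\mathcal P$ by
$$(uP_n)D=uP_n(0)\rho(n)P_n(0)^{-1}P_n.$$
By (1) and the recurrence,
$$(pD)(x)=\sum_{|j|\le1}p(x+j)f_j(x)\qquad(p\in\mathcal P,\ x\in\mathbb N_0),$$
where the $f_j$ do not depend on $p$, and $f_1(x)=\Upsilon(x+1)^{-1}\Upsilon(x)$. By Section 2 the $f_j$ are restrictions of polynomials. So $D\in\mathcal D(W)$, $F_1$ is invertible on $\mathbb N_0$, and (3) holds.

The Vandermonde property shows that $\rho$ and $\Upsilon$ determine the $Q_x$. Hence the two constructions are mutually inverse. This proves the bijection and assertion 1.

*Orthogonality and completeness.* By Theorem B, the rows of the $\mathcal H_n^{-1/2}P_n$ form an orthonormal basis of $L^2(W)$. So do the rows of the $\delta_xW(x)^{-1/2}$. Therefore the block matrix
$$O_{nx}=\mathcal H_n^{-1/2}P_n(x)W(x)^{1/2}=\mathcal H_n^{-1/2}P_n(0)\,Q_x(\rho(n))\,\Upsilon(x)W(x)^{1/2}$$
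is unitary. The identity $O^*O=I$ is assertion 2, and the convergence is absolute by Cauchy–Schwarz.

The map $v(n)\mapsto\mathcal H_n^{-1/2}P_n(0)v(n)$ is unitary from the space $L^2(U)$ of column sequences onto $\ell^2$. So completeness of the columns of $O$ gives assertion 3. Assertion 4 follows from Theorem A. ∎

## 7. Sharpness

**Finite multiplicity cannot be replaced by "nonconstant" when $N>1$.** For any scalar weight $v$, the operator $L_a\oplus0$ lies in $\mathcal D(\frac{a^x}{x!}\oplus v)$. All weights in Theorem A decay exponentially, so $v(x)=e^{-x^{1/3}}$ gives a counterexample.

**The factors $R$ are needed even for weights with a dual family.** Let $w=(\beta)_xc^x/x!$, $w_1=(x+\beta)w$ and $w_2=(x+\beta+1)w$. Put
$$S=\eta\,c(x+\beta)-(1+c)(x+\beta)+\eta^{-1}x,$$
$$S'=\eta\,c(x+\beta+2)-(1+c)(x+\beta+1)+\eta^{-1}x.$$
Neither operator raises degrees. The relation $(x+1)w(x+1)=c(x+\beta)w(x)$ gives $\langle pS,q\rangle_{w_2}=\langle p,qS'\rangle_{w_1}$.

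Hence $(p_1,p_2)\mapsto(p_2S',p_1S)$ is symmetric for $W=w_1\oplus w_2$ and belongs to $\mathcal D(W)$. Its coefficient $F_1$ is invertible on $\mathbb N_0$, so $W$ has a dual family.

Suppose $W$ were congruent to a sum of two scalar Charlier or Meixner weights. Comparing $\det W(x+1)/\det W(x)$ and the rates of decay shows that they would be Meixner weights with parameters $(\beta,c)$ and $(\beta+2,c)$. We would get a polynomial identity
$$T\operatorname{diag}(x+\beta,\;x+\beta+1)\,T^\sharp=\operatorname{diag}\big(k_1,\;k_2(x+\beta)(x+\beta+1)\big)$$
with $k_1,k_2>0$. For large negative real $x$, the left side is negative definite and the right side is positive definite. This is impossible.

**Dropping rationality of $\rho$ admits more dual families.** Consider a weight of the type constructed in [BP]:
$$W=T\operatorname{diag}\Big(\frac{a^x}{x!},\frac{b^x}{x!}\Big)T^*,\qquad T=\begin{pmatrix}1&0\\x&1\end{pmatrix},\qquad a\ne b.$$
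The operator $D=T\operatorname{diag}(L_a,L_b+1)T^{-1}$ is symmetric, and its coefficient $F_1$ is invertible.

Let $C_n^a$ be the monic Charlier polynomials. The map $p\mapsto pT$ sends the polynomials of degree at most $n$ onto the span of
$$(C_l^a,0)\ \ (l\le n),\qquad(0,C_l^b)\ \ (l<n),\qquad(C_{n+1}^a,C_n^b).$$
All of these are eigenvectors of $\operatorname{diag}(L_a,L_b+1)$. So $D\in\mathcal D(W)$, and $\Lambda_n$ has eigenvalues $n$ and $n+1$.

Evaluating at $x=0$ shows that $((-a)^{n+1},(-b)^n)$ is a left eigenvector of $\rho(n)$ for the simple eigenvalue $n+1$. The ratio of its entries is not rational in $n$, so $\rho$ is not rational. This dual family is excluded by the definition in [EMR], but Theorem C applies to it.
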